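\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Li}{\operatorname{Li}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Elliott's Erd\H{o}s--Kac-type conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give each prime $p<n$ the weight $2^{\omega(n-p)}$. Elliott conjectured, and Gorodetsky and Grimmelt proved, that $\omega(n-p)$ is then asymptotically normal with mean and variance $2\log\log n$. We give a short proof from the Bombieri--Vinogradov and Brun--Titchmarsh Theorems. The point is to evaluate the moment generating function only at positive arguments, where the error terms can be summed in absolute value without loss.
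\end{abstract}
\maketitle

\section{Introduction and motivation}
Write $\omega(m)$ for the number of distinct prime factors of $m$, $\tau(m)$ for the number of its divisors and $\phi$ for Euler's function. The letters $p$ and $q$ are reserved for primes. A theorem of Elliott and Halberstam \cite{ElliottH} gives
\begin{equation}\label{eq:total}
\sum_{p<n}2^{\omega(n-p)}\sim\phi(n),\qquad n\to\infty.
\end{equation}
Elliott \cite[Conj.~B]{Elliott} predicted how this mass is shared among the values of $\omega(n-p)$, and Gorodetsky and Grimmelt \cite{GG} confirmed the prediction. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
For every fixed real $\lambda$, as $n\to\infty$,
\[
\sum_{\substack{p<n\\ \omega(n-p)\le 2\log\log n+\lambda(2\log\log n)^{1/2}}}2^{\omega(n-p)}\sim\frac{\phi(n)}{\sqrt{2\pi}}\int_{-\infty}^{\lambda}e^{-w^2/2}\,dw.
\]
\end{theorem}

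Throughout, $n$ is sufficiently large, and we put
\[
L=\log\log n,\qquad u=L^{1/3},\qquad y=n^{1/u},\qquad \omega_y(m)=\#\{q\le y: q\mid m\}.
\]
We obtain Theorem~\ref{thm:main} from a single estimate, whose case $z=1$ also reproves \eqref{eq:total}.

\begin{proposition}\label{prop:gen}
Uniformly for real $1\le z\le 5/4$,
\begin{equation}\label{eq:gen}
\sum_{p<n}2^{\omega(n-p)}z^{\omega_y(n-p)}=\phi(n)G(z)\Big(1+O\Big(\frac1u\Big)\Big),\qquad G(z):=\prod_{\substack{q\le y\\ q\nmid n}}\Big(1+\frac{2(z-1)}{q}\Big).
\end{equation}
\end{proposition}

We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{GG} computes all moments by the method of Granville and Soundararajan \cite{GS}. Centred moments involve cancellation, so it needs congruence sums with a relative error below every power of $1/L$, and it treats three ranges of prime factors separately. Gar\c{c}onnet \cite{Garconnet} uses characteristic functions and obtains the rate of convergence $O(L^{-1/2}\log L)$. His argument draws on a theorem of Fouvry and Tenenbaum \cite{FT} for moduli beyond $\sqrt n$, on Perron's formula, and on a separate estimate for the large prime factors.

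Our generating function, its expansion as a convolution $h*\tau$ and the use of Rankin's trick on $h$ all appear in \cite{Garconnet}. The simplification comes from keeping $z$ real and at least $1$. Roughly speaking, the main term in \eqref{eq:gen} carries the factor $(\log y)^{2(z-1)}$, while the errors, summed in absolute value, carry $(\log y)^{2|z-1|}$. A central limit theorem concerns $|z-1|\asymp L^{-1/2}$. There the loss is exponential in $\sqrt L$ if $z<1$ or $|z|=1$, but for $z\ge1$ there is no loss at all. Hence the tiny saving $1/u$ suffices, and $y$ can be so large that the primes above it are trivially negligible. These values of $z$ are enough to determine the limit law.

The remaining ingredients are classical. Alladi \cite{Alladi}, building on work of Elliott, applied two-sided Laplace transforms and the combinatorial sieve to additive functions on shifted primes. Our treatment of $\tau$ is the usual solution of the Titchmarsh divisor problem, due to Rodriquez \cite{Rodriquez} and Halberstam \cite{Halberstam}; see also \cite{ElliottH}. We do not recover the rate in \cite{Garconnet} or the separate Poisson--Dirichlet result in \cite{GG}.

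In \S\ref{sec:reduc} we deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:gen}, and in \S\ref{sec:gen} we prove the proposition. Besides Mertens' estimates we use the elementary bounds
\begin{equation}\label{eq:elem}
\max_{k\le n}\frac{k}{\phi(k)}\ll L,\qquad \sum_{q\mid n}\frac1q\le\log\frac{n}{\phi(n)}\ll\log L,\qquad \sum_{q\mid n}\frac{\log q}{q}\ll L,
\end{equation}
the last of which follows on splitting the sum at $q=\log n$.

\section{Reduction}\label{sec:reduc}
Curtiss' continuity theorem \cite{Curtiss} states that if $\EE e^{tW_n}\to\EE e^{tW}<\infty$ for all $t$ in a neighbourhood of $0$, then $W_n\to W$ in distribution. Mukherjea, Rao and Suen \cite{MRS} showed that any open interval of $t$ will do. We include the short proof of the case we need.

\begin{lem}\label{lem:mgf}
If real random variables $Z_n$ satisfy $\EE e^{tZ_n}\to e^{t^2/2}$ for every $t>0$, then $Z_n\to N(0,1)$ in distribution.
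\end{lem}
\begin{proof}
Let $W_n$ have the law $e^{w}\,\PP(Z_n\in dw)/\EE e^{Z_n}$. For $|t|<1$ we have $\EE e^{tW_n}=\EE e^{(1+t)Z_n}/\EE e^{Z_n}\to e^{t+t^2/2}$, so $W_n\to N(1,1)$ by Curtiss' theorem. The function $e^{-w}\mathbf{1}_{w>\lambda}$ is bounded and has only one discontinuity, whence
\[
\PP(Z_n>\lambda)=\EE e^{Z_n}\cdot\EE\big(e^{-W_n}\mathbf{1}_{W_n>\lambda}\big)\to\frac{e^{1/2}}{\sqrt{2\pi}}\int_\lambda^\infty e^{-w-(w-1)^2/2}\,dw=\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-w^2/2}\,dw.\qedhere
\]
\end{proof}

Choose a prime $p<n$ with probability proportional to $2^{\omega(n-p)}$, and set
\[
\sigma=\sqrt{2L},\qquad Z_n=\frac{\omega(n-p)-\sigma^2}{\sigma}.
\]
Fix $t>0$ and let $z=e^{t/\sigma}$, which lies in $[1,5/4]$ for large $n$. An integer $m\le n$ has at most $u$ prime factors above $y$, and $z^u\to1$. Thus $z^{\omega(m)}\sim z^{\omega_y(m)}$ uniformly for $m\le n$, and Proposition~\ref{prop:gen}, applied at $z$ and at $1$, gives
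\[
\EE e^{tZ_n}\sim e^{-t\sigma}G(z).
\]
By Mertens' estimate and \eqref{eq:elem} we have $\sum_{q\le y,\,q\nmid n}1/q=L+O(\log L)$. Since $z-1=t/\sigma+t^2/(2\sigma^2)+O_t(\sigma^{-3})$, it follows that
\[
\log G(z)=(z-1)\big(\sigma^2+O(\log L)\big)=t\sigma+\frac{t^2}{2}+o(1).
\]
So $\EE e^{tZ_n}\to e^{t^2/2}$, and $Z_n\to N(0,1)$ by Lemma~\ref{lem:mgf}. The sum in Theorem~\ref{thm:main} is $\PP(Z_n\le\lambda)$ times the sum in \eqref{eq:total}, and the theorem follows.

\section{Proof of Proposition~\ref{prop:gen}}\label{sec:gen}
All implied constants in this section are absolute. Let
\[
N(k)=\#\{p<n: p\nmid n,\ k\mid n-p\},\qquad E(k)=\Big|N(k)-\mathbf{1}_{(k,n)=1}\frac{\Li(n)}{\phi(k)}\Big|,
\]
where $\Li(n)=\int_2^n dt/\log t$. If $p\nmid n$ then $n-p$ is coprime to $n$, so $N(k)=0$ unless $(k,n)=1$. The Brun--Titchmarsh Theorem \cite[Thm.~20.1]{Kouk} gives
\begin{equation}\label{eq:BT}
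N(k)\ll\frac{n\,\mathbf{1}_{(k,n)=1}}{\phi(k)\log(2n/k)}\qquad(k\le n).
\end{equation}
The Bombieri--Vinogradov Theorem \cite[Thm.~18.9]{Kouk} provides an absolute constant $B\ge1$ such that
\begin{equation}\label{eq:BV}
\sum_{k\le Q}E(k)\ll\frac{n}{(\log n)^6},\qquad Q:=\frac{\sqrt n}{(\log n)^B}.
\end{equation}
(Leaving out the primes $p\mid n$ changes this sum by only $O(Q\log n)$.)

Put $\varepsilon_q=2(z-1)\mathbf{1}_{q\le y}$, so that $0\le\varepsilon_q\le1/2$. The multiplicative function $2^{\omega}z^{\omega_y}$ equals $2+\varepsilon_q$ at $q,q^2,q^3,\ldots$, and
\[
1+(2+\varepsilon_q)\frac{x}{1-x}=\frac{1+\varepsilon_qx-(1+\varepsilon_q)x^2}{(1-x)^2}.
\]
Hence $2^{\omega}z^{\omega_y}=h*\tau$, where $h$ is multiplicative with
\[
h(q)=\varepsilon_q,\qquad h(q^2)=-1-\varepsilon_q,\qquad h(q^j)=0\quad(j\ge3).
\]
The primes $p\mid n$ contribute $O(\sqrt n)$ to \eqref{eq:gen} by the divisor bound, so
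\begin{equation}\label{eq:expand}
\sum_{p<n}2^{\omega(n-p)}z^{\omega_y(n-p)}=\sum_{(a,n)=1}h(a)T(a)+O(\sqrt n),\qquad T(a):=\sum_{\substack{p<n,\ p\nmid n\\ a\mid n-p}}\tau\Big(\frac{n-p}{a}\Big).
\end{equation}
We evaluate $T(a)$ in two lemmas, whose proofs close the section. Set
\[
\eta=\frac1{\log y}=\frac{u}{\log n},\qquad C(a)=\prod_{q\nmid an}\Big(1+\frac1{q(q-1)}\Big)\ll1.
\]

\begin{lem}\label{lem:phi}
For $(a,n)=1$ and $x\ge1$,
\[
\sum_{\substack{d\le x\\(d,n)=1}}\frac1{\phi(ad)}=\frac{\phi(n)}{n\phi(a)}\big(C(a)\log x+O(L^3)\big).
\]
\end{lem}

\begin{lem}\label{lem:T}
For every $a\ge1$ coprime to $n$,
\[
T(a)=\frac{\phi(n)}{\phi(a)}\Big(C(a)+O\Big(\frac{a^\eta}{u}\Big)\Big)+O\Big(\sum_{d\le Q/a}E(ad)\Big).
\]
\end{lem}

Insert Lemma~\ref{lem:T} in \eqref{eq:expand}. The main term contributes exactly $\phi(n)G(z)$, because
\[
\sum_{(a,n)=1}\frac{h(a)C(a)}{\phi(a)}=\prod_{q\nmid n}\Big(1+\frac1{q(q-1)}+\frac{\varepsilon_q}{q-1}-\frac{1+\varepsilon_q}{q(q-1)}\Big)=\prod_{q\nmid n}\Big(1+\frac{\varepsilon_q}{q}\Big)=G(z).
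\]
The first error term is where $z\ge1$ matters, through $|h(q)|=\varepsilon_q$. We have $\eta\le1/4$, and $q^\eta=1+O(\eta\log q)$ for $q\le y$. Since $\eta\sum_{q\le y}(\log q)/q\ll1$, we get
\[
\sum_{(a,n)=1}\frac{|h(a)|a^\eta}{\phi(a)}=\prod_{q\nmid n}\Big(1+\frac{\varepsilon_q}{q}+O\Big(\mathbf{1}_{q\le y}\frac{\eta\log q}{q}+\frac1{q^{3/2}}\Big)\Big)\ll G(z).
\]
So this term contributes $O(\phi(n)G(z)/u)$. For the second error term, checking prime powers shows that $\sum_{a\mid k}|h(a)|\le\tau(k)$. By Cauchy--Schwarz, the trivial bound $E(k)\ll n/k$ and \eqref{eq:BV}, its contribution is
\[
\ll\sum_{k\le Q}\tau(k)E(k)\ll\Big(n\sum_{k\le Q}\frac{\tau(k)^2}{k}\Big)^{1/2}\Big(\sum_{k\le Q}E(k)\Big)^{1/2}\ll\frac{n(\log n)^2}{(\log n)^3}\ll\frac{\phi(n)}{u}.
\]
As $G(z)\ge1$, Proposition~\ref{prop:gen} follows.

\subsection{Proof of Lemma~\ref{lem:phi}}
Let $b$ be the multiplicative function supported on squarefree integers with $b(q)=-1$ for $q\mid n$, $b(q)=0$ for $q\mid a$, and $b(q)=1/(q-1)$ otherwise. Then $\sum_{r\mid d}b(r)=\mathbf{1}_{(d,n)=1}\,d\phi(a)/\phi(ad)$, and therefore
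\[
\sum_{\substack{d\le x\\(d,n)=1}}\frac{\phi(a)}{\phi(ad)}=\sum_{r\ge1}\frac{b(r)}{r}\sum_{j\le x/r}\frac1j=\sum_{r\ge1}\frac{b(r)}{r}\big(\log x+O(\log 2r)\big).
\]
The estimate for the sum over $j$ is valid for $r>x$ as well, since then $0\le\log x<\log r$. Now $\sum_r b(r)/r=C(a)\phi(n)/n$. Writing $\log r=\sum_{q\mid r}\log q$ and using \eqref{eq:elem}, we bound the error by
\[
\sum_{r\ge1}\frac{|b(r)|\log 2r}{r}\le\Big(1+\sum_q\frac{|b(q)|\log q}{q}\Big)\prod_q\Big(1+\frac{|b(q)|}{q}\Big)\ll L\,\frac{n}{\phi(n)}\ll L^3\,\frac{\phi(n)}{n}.
\]

\subsection{Proof of Lemma~\ref{lem:T}}
The quantity $T(a)$ counts the pairs $(d,s)$ of positive integers for which $n-ads$ is a prime not dividing $n$. Exactly $N(ad)$ of them have first coordinate $d$, and all of them have $\min(d,s)\le\sqrt{n/a}$. At most $(Q/a)^2$ have both coordinates at most $Q/a$. By the symmetry between $d$ and $s$,
\begin{equation}\label{eq:hyp}
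2\sum_{d\le Q/a}N(ad)-(Q/a)^2\le T(a)\le2\sum_{d\le\sqrt{n/a}}N(ad).
\end{equation}

Suppose first that $a\le n^{1/3}$. Both $x=Q/a$ and $x=\sqrt{n/a}$ satisfy $x\ge1$ and $\log x=\frac12\log n+O(\log a+L)$. Moreover, $\log a/\log n=(\eta\log a)/u\le a^\eta/u$ and $L^3/\log n\ll1/u$. So for both values of $x$, Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:both}
\frac{2n}{\log n}\sum_{\substack{d\le x\\(d,n)=1}}\frac1{\phi(ad)}=\frac{\phi(n)}{\phi(a)}C(a)+O(R),\qquad R:=\frac{\phi(n)a^\eta}{\phi(a)u}.
\end{equation}
Taking $x=Q/a$ and using $\Li(n)=(1+O(1/\log n))\,n/\log n$, we see that $2\sum_{d\le Q/a}N(ad)$ satisfies the formula claimed for $T(a)$. The terms $Q/a<d\le\sqrt{n/a}$ of \eqref{eq:hyp} have $ad\le n^{2/3}$. By \eqref{eq:BT}, their sum is at most a constant times the difference of the two instances of \eqref{eq:both}, which is $O(R)$. Finally, $(Q/a)^2\le n/(a\log^2n)\ll R$. This settles the first case.

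If $a>n^{1/3}$ then $a^\eta/u\ge e^{u/3}/u\gg u^3=L\gg n/\phi(n)$, so we need only show that $T(a)\ll n/\phi(a)$. For $a\ge n$ we have $T(a)=0$. For $a<n$ and $d\le\sqrt{n/a}$ we have $ad<n$ and $\log(2n/(ad))\ge\frac12\log(2n/a)$. Hence \eqref{eq:hyp}, \eqref{eq:BT} and the inequality $\phi(ad)\ge\phi(a)\phi(d)$ give
\[
T(a)\ll\frac{n}{\phi(a)\log(2n/a)}\sum_{d\le\sqrt{n/a}}\frac1{\phi(d)}\ll\frac{n}{\phi(a)}.
\]
This proves Lemma~\ref{lem:T}, and with it Theorem~\ref{thm:main}.

\end{document}
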